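\documentclass[10pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\KP}{\mathsf{KP}}
\newcommand{\KPS}{\mathsf{KP}^{\circ}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\LFP}{\mathsf{LFP}}
\newcommand{\MI}{\mathsf{MI}}
\newcommand{\SBS}{\mathsf{SBS}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\Sep}{\Sigma_1\text{-}\mathsf{Sep}}
\newcommand{\Bet}{\mathsf{Beta}}
\newcommand{\Betw}{\mathsf{Beta}_\omega}
\newcommand{\Cnt}{\mathsf{Count}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\CA}[1]{\Pi^1_{#1}\text{-}\mathsf{CA}_0}
\newcommand{\AC}{\Sigma^1_1\text{-}\mathsf{AC}_0}
\newcommand{\BI}{\mathsf{BI}}
\newcommand{\TIBH}{\mathsf{TI}({<}\mathrm{BH})}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Ltwo}{\mathcal L_2}
\newcommand{\res}{{\upharpoonright}}

\theoremstyle{plain}
\newtheorem{dfn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
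\newtheorem{corollary}{Corollary}

\begin{document}

\title{Monotone fixed points over Kripke--Platek set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent J\"ager and Steila extended Kripke--Platek set theory $\KP$ by axioms stating that every set-bounded monotone $\Sigma_1$ operator has a fixed point, or a least one. They showed that under $V=L$ these axioms and three related principles are all equivalent to $\Sigma_1$-separation. We determine the strength of all five without $V=L$. The theorems of second order arithmetic given by the fixed point axiom are exactly those of $\ATR$ with transfinite induction below the Bachmann--Howard ordinal, so this axiom does not raise the ordinal of $\KP$. For least fixed points, $\ATR$ is replaced by $\Pi^1_1$-comprehension. Together with the axiom Beta, either axiom has the full strength of $\Sigma_1$-separation. If every set is countable, we also determine all implications between the principles.
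\end{abstract}

\maketitle

\section{Introduction}

In this article we measure the strength of the Knaster--Tarski theorem over Kripke--Platek set theory $\KP$. The theorem says that a monotone operator on the subsets of a set $a$ has a least fixed point. It has two familiar proofs: one intersects all closed subsets of $a$, and the other iterates the operator along the ordinals until nothing new is added. Neither can be carried out in $\KP$, even for a $\Sigma_1$-definable operator. The subsets of $a$ may form a proper class, and the iteration may exhaust the ordinals.

J\"ager and Steila \cite{js18,js19} therefore considered the existence of fixed points ($\FP$) and of least fixed points ($\LFP$) as new axioms. They compared them with three further principles: subset-bounded separation ($\SBS$), which is what the first proof needs; maximal iteration ($\MI$), which is what the second proof needs; and the principle $\BPI$ that the universe has no $\Sigma_1$ injection into a set. They proved that over $\KP+(V=L)$ all five are equivalent to $\Sigma_1$-separation. This puts them at the level of $\Pi^1_2$-comprehension with bar induction, far beyond $\KP$.

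Their theorem leaves open how strong the principles are over $\KP$ itself. One cannot simply pass to $L$, since a formula that defines a total monotone operator in $L$ need not do so in $V$. The closest later result known to us is due to J\"ager \cite{jae22}, who adapted an argument of Sato \cite{sat15} to show that $\FP$ implies $\LFP$ in the presence of the axiom $\Bet$. Probst \cite{pro05} analysed fixed point axioms in admissible set theory without foundation, and B\"artschi and J\"ager \cite{bj24} studied related questions about reduction principles.

Our analysis turns on whether every well-ordering of the natural numbers is isomorphic to an ordinal. If some well-ordering is not, then it is longer than all the ordinals, and overspill turns $\Delta_1$ definitions into $\Delta^1_1$ definitions. The fixed point principles then reduce to statements of second order arithmetic. If every well-ordering is isomorphic to an ordinal, then $\in$-induction yields a reflection principle, and reflection produces a model in which the first alternative holds. For questions about second order arithmetic we may thus always assume the first alternative.

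Our main result is that the five principles fall into three levels of strength. The theory $\KP+\FP$ proves the same sentences of second order arithmetic as $\KP+\ATR$, even when $\BPI$ is added, and so its ordinal is that of $\KP$. The theories $\KP+\LFP$ and $\KP+\SBS$ prove the same such sentences as $\KP+\CA1$. Only $\MI$ keeps the strength of $\Sigma_1$-separation, although $\FP$ regains it in the presence of $\Bet$. In particular, $\Bet$ cannot be omitted from J\"ager's theorem.

\section{The fixed point principles}

This section collects the material on which the proofs rest. We describe the base theory in \S\ref{base} and the principles in \S\ref{princ}. In \S\ref{codes} we relate ordinals and countable sets to the reals that code them.

\subsection{The theory $\KP$}\label{base}

The axioms of $\KP$ are extensionality, pairing, union, infinity, $\Delta_0$-separation, $\Delta_0$-collection, and $\in$-induction for all formulas. Parameters are allowed throughout. A predicate is $\Delta_1$ if both it and its negation are $\Sigma_1$. We freely use $\Delta_1$-separation, $\Sigma_1$-collection, $\Sigma_1$-replacement and $\Sigma_1$-recursion, all of which are available in $\KP$ \cite[Ch.~I]{bar75}. A set is \emph{countable} if it injects into $\omega$, and $\Cnt$ states that every set is countable.

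A \emph{real} is a subset of $\omega$, and $(X)_n=\{i\mid \langle n,i\rangle\in X\}$. We read the language $\Ltwo$ of second order arithmetic as speaking about $\omega$ and the reals. Then $\KP$ contains $\ACA$, arithmetical formulas are $\Delta_1$, and $\Sigma^1_1$ formulas are $\Sigma_1$. For the subsystems of second order arithmetic we follow \cite{sim09}. The theory $\BI$ of bar induction is $\ACA$ together with transfinite induction along all well-orderings for all $\Ltwo$-formulas.

By an \emph{ordering} we always mean a linear ordering $W$ of a subset of $\omega$, and $W\res k$ is the part of $W$ strictly below $k$. It is a \emph{well-ordering} if every nonempty subset of its field has a least element. It \emph{has an order type} if it is isomorphic to an ordinal. The axiom $\Bet$ states that every well-founded relation has a Mostowski collapse. We mostly need the following special case:
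\[
\tag{$\Betw$} \text{every well-ordering has an order type.}
\]

We use the following facts about second order arithmetic.
\begin{itemize}
\item[(F1)] $\ACA$ proves that a tree has no infinite path iff its Kleene--Brouwer ordering is a well-ordering. It also proves each $\Pi^1_1$ formula equivalent to the statement that a certain ordering, arithmetically defined from the free variables, is a well-ordering \cite[\S V.1]{sim09}.
\item[(F2)] $\ACA$ proves, of each $\Sigma^1_1$ formula, that it does not define the class of well-orderings \cite[Thm.~V.1.9]{sim09}.
\item[(F3)] $\ATR$ proves $\AC$. It also proves that any two disjoint $\Sigma^1_1$ classes of numbers are \emph{separated} by a real, which includes the first and is disjoint from the second \cite[Thms.~V.8.3 and V.5.1]{sim09}.
\item[(F4)] For each $\Pi^1_1$ formula $\pi(n,X)$ there is a $\Pi^1_1$ formula $\pi'(n,X)$ such that $\CA1$ proves $\pi'\to\pi$ and $\exists X\,\pi\to\exists! X\,\pi'$. This is Kond\^o's theorem \cite[\S VI.2]{sim09}.
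\item[(F5)] Over $\ACA$, the existence of fixed points for all positive arithmetical operators is equivalent to $\ATR$ \cite{avi96}.
\end{itemize}

\subsection{The principles and their first consequences}\label{princ}

An \emph{operator} is a $\Sigma_1$-definable function $F$ defined on all sets. It is \emph{bounded} by the set $a$ if $F(x)\subseteq a$ for all $x$, and \emph{monotone} if $x\subseteq y$ implies $F(x)\subseteq F(y)$. Its \emph{stages} are given by the recursion $F^\alpha=F(F^{<\alpha})$, where $F^{<\alpha}=\bigcup_{\beta<\alpha}F^\beta$. We take the principles of \cite{js18} in the following form.

\begin{dfn}[The principles]\leavevmode
\begin{itemize}
\item[$\FP$:] Every bounded monotone operator has a fixed point.
\item[$\LFP$:] Every bounded monotone operator has a fixed point that is included in all of its fixed points.
\item[$\MI$:] For every bounded operator $F$ there is an $\alpha$ with $F^\alpha\subseteq F^{<\alpha}$.
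\item[$\SBS$:] If $D(x,y)$ is a $\Delta_1$ predicate of $x\in a$ and $y\subseteq b$, then $\{x\in a\mid \exists y\subseteq b\;D(x,y)\}$ is a set.
\item[$\BPI$:] No operator whose values all belong to one set is injective.
\end{itemize}
\end{dfn}

\noindent We write $\Sep$ for separation for $\Sigma_1$ formulas. The next lemma records the elementary implications (cf.\ \cite{js18}).

\begin{lemma}\label{easy}
The following hold over $\KP$.
\begin{itemize}
\item[(i)] $\Sep$ implies $\Bet$, $\SBS$ and $\MI$.
\item[(ii)] $\MI$ implies $\LFP$, $\SBS$ implies $\LFP$ and $\BPI$, and $\LFP$ implies $\FP$.
\item[(iii)] $\FP$ implies $\ATR$, and $\LFP$ implies $\CA1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $\Bet$ see \cite[\S I.9]{bar75}, and $\SBS$ is a special case of $\Sep$. If $F$ is bounded by $a$, then $\{z\in a\mid\exists\beta\,(z\in F^\beta)\}$ is a set, and by $\Sigma_1$-collection it equals some $F^{<\alpha}$.

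(ii) Let $F$ be monotone and bounded by $a$. Its stages increase, and by induction they are included in every fixed point. So if $F^\alpha\subseteq F^{<\alpha}$, then $F^{<\alpha}$ is the least fixed point. Under $\SBS$, the intersection of all $y\subseteq a$ with $F(y)\subseteq y$ is a set, and it is the least fixed point by the usual argument. If $G$ is an injective operator with values in $a$, then $\SBS$ yields $u=\{z\in a\mid\exists y\subseteq a\,(G(y)=z\wedge z\notin y)\}$, and $G(u)\in u$ iff $G(u)\notin u$.

(iii) The first claim follows from (F5). For the second it suffices, by (F1), to form the set of $n$ such that $K_n$ is a well-ordering, given a sequence of orderings $K_n$. Let $F(x)$ consist of the $\langle n,k\rangle$ such that $k$ is in the field of $K_n$ and $\langle n,j\rangle\in x$ for all $j<_{K_n}k$. Let $X$ be the least fixed point of $F$. If $K_n$ is a well-ordering, then $(X)_n$ is its whole field. If it is not, then it has a nonempty final segment $U$ without least element. In that case $(X)_n$ is not the whole field, since otherwise deleting the $\langle n,k\rangle$ with $k\in U$ would give a smaller fixed point.
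\end{proof}

\subsection{Ordinals, well-orderings and codes}\label{codes}

We first draw one consequence from $\Betw$ and one from its failure.

\begin{lemma}\label{beta}
In $\KP+\Betw$ every $\Pi^1_1$ or $\Sigma^1_1$ predicate is $\Delta_1$, and $\CA1$ and $\BI$ hold.
\end{lemma}
\begin{proof}
Being a well-ordering is $\Pi_1$, and having an order type is $\Sigma_1$. Under $\Betw$ the two coincide, so the first claim follows from (F1). Then $\CA1$ follows from $\Delta_1$-separation and $\BI$ from $\in$-induction.
\end{proof}

\begin{lemma}\label{cut}
In $\KP$, let $H$ be a well-ordering that has no order type.
\begin{itemize}
\item[(i)] There is a $\Sigma_1$-definable isomorphism $g$ from the class of all ordinals onto an initial segment $I$ of $H$.
\item[(ii)] If a $\Pi_1$ formula holds of all elements of $I$, then it holds of some element of the field of $H$ above $I$.
\item[(iii)] $\MI$ fails.
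\end{itemize}
\end{lemma}
\begin{proof}
By recursion, let $g(\alpha)$ be the $H$-least element outside $g[\alpha]$. Inductively, $g$ maps $\alpha$ isomorphically onto an initial segment of $H$. This segment is proper because $H$ has no order type, so the recursion never stops. This proves (i).

The range $I$ of $g$ is $\Sigma_1$. It is not a set, for otherwise $\Sigma_1$-replacement applied to $g^{-1}$ would give a set of all ordinals. By $\Delta_1$-separation, $I$ is therefore not $\Pi_1$, and (ii) follows.

For (iii), let $F(x)$ be the singleton of the $H$-least element outside $x$, or $\varnothing$ if there is none. Then $F^\alpha=\{g(\alpha)\}$ for all $\alpha$.
\end{proof}

Let $\HC$ be the class of elements of countable transitive sets. It is transitive, and it contains every real and every subset of a countable transitive set. Under $\Cnt$ it is the whole universe.

A \emph{code} is an extensional binary relation $E$ on $\omega$. A \emph{collapse} of $E$ is a function $c$ on $\omega$ with $c(k)=\{c(m)\mid m\,E\,k\}$ for all $k$. By $\in$-induction a collapse is unique and injective, so it is an isomorphism onto a transitive set. Every $p\in\HC$ is $c(0)$ for the collapse $c\in\HC$ of some code. In a $\Sigma_1$ formula we can therefore replace parameters from $\HC$ by real parameters.

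\begin{dfn}[Witnesses]
Let $\varphi(\vec n,\vec X)$ be a $\Sigma_1$ formula all of whose free variables stand for numbers and reals, and let $W$ be an ordering. A \emph{$W$-witness} for $\varphi(\vec n,\vec X)$ is a triple $(E,r,e)$ such that:
\begin{itemize}
\item[(a)] $E$ is a code, $r$ maps $\omega$ into the field of $W$, and $m\,E\,k$ implies $r(m)<_W r(k)$;
\item[(b)] $e\colon\omega\to\omega$, and the $E$-predecessors of $e(k)$ are exactly the $e(m)$ with $m<k$;
\item[(c)] $(\omega,E)\models\varphi(e(\vec n),\vec x)$ for some $\vec x$ such that the $E$-predecessors of $x_i$ are exactly the $e(m)$ with $m\in X_i$.
\end{itemize}
We write $\varphi^W(\vec n,\vec X)$ if there is such a witness.
\end{dfn}

\noindent Conditions (a)--(c) are arithmetical, so $\varphi^W$ is $\Sigma^1_1$, uniformly in $W$. If $W$ embeds into $W'$, then $\varphi^W$ implies $\varphi^{W'}$.

\begin{lemma}\label{nf}
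$\KP$ proves the following.
\begin{itemize}
\item[(i)] If $W$ has an order type and $(E,r,e)$ is a $W$-witness for $\varphi(\vec n,\vec X)$, then $E$ has a collapse, and $\varphi(\vec n,\vec X)$ holds in its range.
\item[(ii)] $\varphi(\vec n,\vec X)$ holds in $\HC$ iff $\varphi^W(\vec n,\vec X)$ for some $W$ that has an order type.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We may regard $r$ as a function into the ordinals, and define $c(k)$ by recursion on $r(k)$. By (b) and (c), $c(e(m))=m$ and $c(x_i)=X_i$. Since $c$ is an isomorphism, the claim follows.

(ii) The direction from right to left follows from (i) and the upward persistence of $\Sigma_1$ formulas. Conversely, if $\varphi(\vec n,\vec X)$ holds in $\HC$, then it holds in a countable transitive set $t\supseteq\omega\cup\{\vec X\}$. The ranks of the elements of $t$ form a countable ordinal. We copy this ordinal to an ordering $W$, and we copy $t$ and its rank function to $\omega$. The result is a $W$-witness.
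\end{proof}

\section{Measuring the principles}

We now turn to the main results. In \S\ref{over} we derive the fixed point principles from axioms of second order arithmetic in the theory
\[
\KPS:=\KP+\Cnt+\neg\Betw.
\]
In \S\ref{gap} we show that under $\Betw$ already $\FP$ yields $\Pi^1_2$-comprehension. In \S\ref{refl} we use reflection to eliminate the additional axioms of $\KPS$, and we read off the strength of each principle.

\subsection{Obtaining fixed points by overspill}\label{over}

In $\KPS$ the unbounded quantifiers of a $\Delta_1$ definition can be replaced by quantifiers over reals.

\begin{proposition}\label{delta}
In $\KPS$, every $\Delta_1$ predicate of numbers and reals is both $\Sigma^1_1$ and $\Pi^1_1$ in suitable real parameters.
\end{proposition}
\begin{proof}
Let the $\Sigma_1$ formulas $\varphi(\vec n,\vec X)$ and $\psi(\vec n,\vec X)$ define the predicate and its negation. By $\Cnt$ we may assume that their parameters are reals. Take a well-ordering $H$ without order type, and let $I$ be as in Lemma \ref{cut}. Up to isomorphism, the orderings that have an order type are exactly the $H\res h$ with $h\in I$. So Lemma \ref{nf} gives
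\begin{equation}\label{std}
\varphi(\vec n,\vec X)\leftrightarrow\exists h\in I\;\varphi^{H\res h}(\vec n,\vec X),
\end{equation}
and likewise for $\psi$. Hence every $h\in I$ satisfies the $\Pi^1_1$ formula
\begin{equation}\label{disj}
\forall\vec n\,\forall\vec X\;\neg\big(\varphi^{H\res h}(\vec n,\vec X)\wedge\psi^{H\res h}(\vec n,\vec X)\big).
\end{equation}
By Lemma \ref{cut}(ii), some $h$ above $I$ satisfies \eqref{disj} as well. For this $h$, \eqref{std} shows that $\varphi$ implies $\varphi^{H\res h}$ and that $\psi$ implies $\psi^{H\res h}$. One of $\varphi$ and $\psi$ always holds. By \eqref{disj}, both implications are therefore equivalences.
\end{proof}

It remains to treat $\Delta^1_1$ operators, which can be done by the method of pseudo-hierarchies.\footnote{Avigad \cite{avi96} used this method to obtain fixed points in $\ATR$. For its extension beyond arithmetical operators see \cite{pro05} and, for monotone $\Delta^1_1$ operators, \cite{bj22}. We include the argument for completeness.}

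\begin{proposition}\label{upper}\leavevmode
\begin{itemize}
\item[(i)] $\KPS+\ATR$ proves $\FP$ and $\BPI$.
\item[(ii)] $\KPS+\CA1$ proves $\SBS$, and hence $\LFP$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $F$ be monotone and bounded by $a$. We may assume that $a=\omega$, by passing to $x\mapsto j[F(j^{-1}[x])]$ for an injection $j\colon a\to\omega$. An \emph{iteration} along an ordering $L$ is a sequence $(Y_k)$ of reals, indexed by the field of $L$, such that
\begin{equation}\label{iter}
Y_k=F(Y_{<k}),\qquad\text{where } Y_{<k}=\textstyle\bigcup_{i<_Lk}Y_i,
\end{equation}
and such that for each $n\in\bigcup_kY_k$ there is an $L$-first $k$ with $n\in Y_k$. Being an iteration along $L$ is a $\Delta_1$ predicate of two reals, so it is $\Sigma^1_1$ by Proposition \ref{delta}.

We claim that every well-ordering $L$ carries an iteration. Let $L_k$ be the part of $L$ up to and including $k$. Each $L_k$ carries at most one iteration, as we see by considering the least point at which two of them differ. So the $\Sigma^1_1$ classes
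\begin{align*}
&\{\langle k,n\rangle\mid n\in Y_k\text{ for some iteration $Y$ along }L_k\},\\
&\{\langle k,n\rangle\mid n\notin Y_k\text{ for some iteration $Y$ along }L_k\}
\end{align*}
are disjoint. By (F3) they are separated by a real $Z$. Put $Z_k=(Z)_k$. The $k$ in the field of $L$ with $Z_k\neq F(Z_{<k})$ form a set, by $\Delta_1$-separation. If $k$ were its least element, then the $Z_i$ for $i<_Lk$, followed by $F(Z_{<k})$, would form an iteration along $L_k$. The choice of $Z$ would then give $Z_k=F(Z_{<k})$. So the set is empty, and $(Z_k)$ is an iteration along $L$.

Carrying an iteration is a $\Sigma^1_1$ property of orderings. By (F2) there is thus an iteration $(Y_k)$ along an ordering $L$ that is not a well-ordering. The $Y_k$ increase with $k$, by \eqref{iter} and monotonicity. Let $U$ be a nonempty final segment of $L$ without least element. Then
\[
X:=\bigcup_{k\notin U}Y_k=\bigcap_{k\in U}Y_k,
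\]
because a number in the intersection cannot make its first appearance at an index in $U$. For $k\notin U$ we have $Y_{<k}\subseteq X$, and so $Y_k\subseteq F(X)$. For $k\in U$ we have $X\subseteq Y_{<k}$, and so $F(X)\subseteq Y_k$. Hence $F(X)=X$.

For $\BPI$, suppose that $G$ is an injective operator whose values belong to one set, which we may take to be $\omega$. By Proposition \ref{delta}, the classes
\[
\{n\mid\exists X\,(G(X)=n\wedge n\notin X)\}\quad\text{and}\quad\{n\mid\exists X\,(G(X)=n\wedge n\in X)\}
\]
are $\Sigma^1_1$, and they are disjoint because $G$ is injective. If $Z$ separates them, then $G(Z)\in Z$ iff $G(Z)\notin Z$.

(ii) Let $D$, $a$ and $b$ be as in $\SBS$, and take injections $i\colon a\to\omega$ and $j\colon b\to\omega$. The predicate
\[
P(n,Y):\leftrightarrow\exists x\in a\,\big(i(x)=n\wedge D(x,j^{-1}[Y])\big)
\]
is $\Delta_1$, and hence $\Sigma^1_1$. So $\{n\mid\exists Y\,P(n,Y)\}$ exists by $\CA1$. Its preimage under $i$ is the required set.
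\end{proof}

\subsection{Obtaining comprehension from fixed points}\label{gap}

Under $\Betw$, a failure of $\Pi^1_2$-comprehension gives a gap in the lattice of reals, and from the gap we can define a monotone operator without fixed points.\footnote{The passage from a gap to such a map is the one by which Davis \cite{dav55} proved the converse of the Knaster--Tarski theorem. Here we must also make the map $\Sigma_1$-definable.}

\begin{proposition}\label{lower}
$\KP+\Betw+\FP$ proves $\CA2$.
\end{proposition}
\begin{proof}
Let $\sigma(n)$ be $\Sigma^1_2$. By Lemma \ref{beta} and (F4) we may write it as $\exists X\,\pi(n,X)$, where $\pi$ is $\Pi^1_1$ and each $n$ has at most one solution $X$. By (F1) there are orderings $K(n,X)$ that are well-orderings exactly when $\pi(n,X)$ holds. For a well-ordering $W$, put
\begin{align*}
A_W&=\{\langle n,i\rangle\mid\exists X\,(K(n,X)\text{ embeds into }W\wedge i\in X)\},\\
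B_W&=\{\langle n,i\rangle\mid\exists X\,(K(n,X)\text{ embeds into }W\wedge i\notin X)\}.
\end{align*}
These definitions are $\Sigma^1_1$. By Lemma \ref{beta}, $A_W$ and $B_W$ are sets, and they are $\Sigma_1$-definable functions of $W$. They depend only on the order type $|W|$ of $W$ and increase with it. Since solutions are unique, $A_W\cap B_{W'}=\varnothing$ for all well-orderings $W$ and $W'$.

Say that a real $Z$ \emph{fails at} $W$ if $A_W\not\subseteq Z$ or $B_W\cap Z\neq\varnothing$. Suppose that some $Z$ fails at no well-ordering. Whenever $\pi(n,X)$ holds, we may take $W=K(n,X)$ and conclude that $(Z)_n=X$. So $\sigma(n)$ is equivalent to $\pi(n,(Z)_n)$, and $\{n\mid\sigma(n)\}$ exists by $\CA1$.

It therefore suffices to refute the assumption that every real fails at some well-ordering. Call a well-ordering $W$ \emph{critical} for $Z$ if $Z$ fails at $W$ but at no $W\res k$. This is a $\Delta_1$ condition. Under our assumption every $Z$ has a critical well-ordering, because the $k$ such that $Z$ fails at $W\res k$ form a set. If $W$ is critical for $Z$ and $Z$ fails at $W'$, then $|W|\le|W'|$. For an arbitrary set $z$, let $Z=z\cap\omega$, take $W$ critical for $Z$, and put
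\[
F(z)=\begin{cases}A_W&\text{if }A_W\not\subseteq Z,\\ \omega\setminus B_W&\text{otherwise.}\end{cases}
\]
The value does not depend on the choice of $W$, so $F$ is an operator bounded by $\omega$. It has no fixed point: in the first case $F(z)\not\subseteq z$, and in the second case $z$ meets $B_W$.

We show that $F$ is monotone, which contradicts $\FP$. Let $Z\subseteq Z'$ be reals, with critical well-orderings $W$ and $W'$.
\begin{itemize}
\item Suppose both fall under the first case. Then $A_{W'}\not\subseteq Z$, so $|W|\le|W'|$ and $A_W\subseteq A_{W'}$.
\item Suppose $Z$ falls under the first case and $Z'$ under the second. Then $A_W\subseteq\omega\setminus B_{W'}$ by disjointness.
\item Suppose $Z$ falls under the second case. Then $B_W$ meets $Z'$, so $|W'|\le|W|$. Hence $A_{W'}\subseteq A_W\subseteq Z\subseteq Z'$, and $Z'$ falls under the second case too. Finally $\omega\setminus B_W\subseteq\omega\setminus B_{W'}$.
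\end{itemize}
In each case $F(Z)\subseteq F(Z')$.
\end{proof}

Propositions \ref{upper} and \ref{lower} tell us exactly what $\FP$, $\LFP$, $\SBS$ and $\MI$ say when all sets are countable.

\begin{corollary}\label{class}
The following hold over $\KP+\Cnt$.
\begin{itemize}
\item[(i)] $\MI$ and $\Sep$ are both equivalent to $\Betw+\CA2$.
\item[(ii)] $\LFP$ and $\SBS$ are both equivalent to $\CA1+(\Betw\to\CA2)$.
\item[(iii)] $\FP$ is equivalent to $\ATR+(\Betw\to\CA2)$, and it implies $\BPI$.
\end{itemize}
\end{corollary}
\begin{proof}
Each principle implies the stated condition by Lemmas \ref{easy} and \ref{cut}(iii) and Proposition \ref{lower}. For the remaining claims, suppose first that $\Betw$ holds. Then each condition gives $\CA2$. By Lemma \ref{nf}(ii), every $\Sigma_1$ predicate of numbers is $\Sigma^1_2$, so $\Sep$ holds for subclasses of $\omega$. By $\Cnt$ it holds in general, and Lemma \ref{easy} gives all the other principles. If $\Betw$ fails, we apply Proposition \ref{upper}.
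\end{proof}

\subsection{Obtaining conservativeness by reflection}\label{refl}

We now eliminate $\Cnt$ and $\neg\Betw$ from proofs of $\Ltwo$-sentences. The first is handled by an inner model.

\begin{lemma}\label{hc}
In every model of $\KP+\AC$, the class $\HC$ is a model of $\KP+\Cnt$ with the same numbers and reals.
\end{lemma}
\begin{proof}
The class $\HC$ is transitive, contains $\omega$, and is closed under pairs, unions, binary products and subsets. This gives all the axioms except $\Delta_0$-collection.

Let $a,p\in\HC$ with $a\neq\varnothing$, let $\delta$ be $\Delta_0$, and suppose that $\forall x\in a\,\exists y\in\HC\;\delta(x,y,p)$. Take a surjection $f\colon\omega\to a$, and a code $P$ whose collapse sends $0$ to $(f,p)$. Let $\varphi(n,P)$ be the $\Sigma_1$ formula saying that $P$ has a collapse, that this collapse sends $0$ to a pair $(f',p')$, and that $\exists y\,\delta(f'(n),y,p')$. Then $\varphi(n,P)$ holds in $\HC$ for every $n$.

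We claim that there is a sequence whose $n$th term consists of an ordering $W_n$ that has an order type and a $W_n$-witness $(E_n,r_n,e_n)$ for $\varphi(n,P)$. For each single $n$, such a term exists by Lemma \ref{nf}(ii). If $\Betw$ holds, the requirement on the term is $\Pi^1_1$. By Lemma \ref{beta} and (F4), a $\Delta_1$ condition then selects one term for each $n$, and $\Sigma_1$-replacement gives the sequence. If $\Betw$ fails, take $H$ and $g$ as in Lemma \ref{cut}. Then $\forall n\,\exists\alpha\;\varphi^{H\res g(\alpha)}(n,P)$. By $\Sigma_1$-collection a single $\alpha$ works for all $n$, and $\AC$ gives the sequence.

By Lemma \ref{nf}(i) and $\Sigma_1$-replacement, the collapses $c_n$ of the $E_n$ form a sequence. The set $t=\{c_n(k)\mid n,k\in\omega\}$ is countable and transitive, and every $\varphi(n,P)$ holds in it. Since collapses are unique, $\forall x\in a\,\exists y\in t\;\delta(x,y,p)$.
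\end{proof}

To handle $\neg\Betw$ we use a reflection principle that provides ill-founded models. An \emph{$\omega$-model} is a structure $(A,E)$ with $A\subseteq\omega$ whose finite ordinals are ordered by $E$ like $\omega$.\footnote{Deriving reflection from induction by means of a partial truth definition goes back to Kreisel and L\'evy \cite{kl68}, and for $\omega$-models to Friedman \cite{fri75}. The constants $d_n$ below play the same role as in the proof that well-order is not definable in infinitary logic \cite{lop66}.}

\begin{lemma}\label{reflection}
For each sentence $\psi$ of set theory, $\KP+\Betw+\psi$ proves that there is an $\omega$-model $(A,E)$ of $\psi$ with an infinite $E$-descending sequence.
\end{lemma}
\begin{proof}
We add a predicate $N$, to be read as membership in $\omega$, and we treat $=$ as an ordinary relation symbol. We conjoin to $\psi$ the equality axioms and the statement that $N$ holds exactly of the finite ordinals, and we put the result in negation normal form. Take constants $\bar n$, $c_n$ and $d_n$ for $n\in\omega$. Let $\theta_0,\theta_1,\dots$ list the sentences obtained by substituting constants into subformulas of $\psi$ or into $N(x)$, each of them infinitely often.

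Let $T$ be the tree of sequences $(\Gamma_0,\dots,\Gamma_k)$ of finite sets of sentences with the following properties. First, $\Gamma_0=\{\psi\}$. Second, $\Gamma_{i+1}$ results from $\Gamma_i$ by adding $d_{i+1}\in d_i$, $N(\bar\imath)$, all $\bar m\in\bar\imath$ for $m<i$, and, in case $\theta_i\in\Gamma_i$:
\begin{itemize}
\item both conjuncts if $\theta_i$ is a conjunction, and one disjunct if it is a disjunction;
\item its instances at all constants of index at most $i$, if it is universal;
\item its instance at some $c_j$, if it is existential;
\item some equation $t=\bar n$, if it is $N(t)$.
\end{itemize}
Third, $\Gamma_k$ contains no atomic sentence together with its negation, and no false sentence of the form $\bar m=\bar n$ or $\bar m\in\bar n$. The tree $T$ is arithmetical, so it is a set.

Suppose that $T$ has no infinite path. By (F1) and $\Betw$ there is a function $\rho$ from $T$ to the ordinals that decreases under proper extension. Call $s=(\Gamma_0,\dots,\Gamma_k)\in T$ \emph{good} if all sentences of $\Gamma_k$ are true under some finite assignment of sets to constants that sends each numeral $\bar n$ in its domain to $n$ and sends $d_k$ to $\rho(s)$. Only instances of finitely many fixed formulas are involved, so goodness is definable. The root is good because $\psi$ is true.

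Every good $s$ has a good immediate extension $s'$. Indeed, we can choose the disjunct, instance or equation, and extend the assignment, so that every sentence of $\Gamma_{k+1}$ other than $d_{k+1}\in d_k$ is true. In the existential case we use a fresh $c_j$ for this. The constant $d_{k+1}$ occurs in no other sentence of $\Gamma_{k+1}$, so the resulting $s'$ belongs to $T$. Hence $\rho(s')\in\rho(s)$, and sending $d_{k+1}$ to $\rho(s')$ shows that $s'$ is good. But by $\in$-induction there is a good node with least value of $\rho$, which is a contradiction.

So $T$ has an infinite path. Let $\Gamma$ be the union of the sets along it, and consider the structure on the constants in which the true atomic sentences are those in $\Gamma$. By induction on subformulas, it satisfies all of $\Gamma$. Its quotient by $=$ is a model of $\psi$ whose finite ordinals are the $\bar n$, in their natural order, and in which the $d_n$ descend.
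\end{proof}

The well-founded part of such a model is the structure we need. The verification of collection in it is Ville's argument \cite[\S II.8]{bar75}.

\begin{proposition}\label{cons}
Every $\Ltwo$-sentence provable in $\KPS$ is provable in $\KP+\AC$.
\end{proposition}
\begin{proof}
Let $\chi$ be an $\Ltwo$-sentence consistent with $\KP+\AC$. It suffices to find a model of $\chi$ and any given finite part of $\KPS$. By Lemma \ref{hc} there is a model $\mathcal N$ of $\KP+\Cnt+\chi$. If $\Betw$ fails in $\mathcal N$ we are done, so assume that it holds.

Let $\psi$ be the conjunction of $\chi$, $\Cnt$ and finitely many axioms of $\KP$. These are to include the given axioms of $\KP$, and to suffice for the basic facts about ordinals and ranks and for the finitely many instances of induction, collection and separation used below. We reason in $\mathcal N$, and we take an $\omega$-model $\mathcal A=(A,E)$ of $\psi$ as in Lemma \ref{reflection}.

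Let $O$ consist of the ordinals of $\mathcal A$ whose predecessors are well-ordered by $E$. This is an initial segment of the ordinals of $\mathcal A$ that contains $\omega^{\mathcal A}$ and is closed under successor. It is proper, since the ranks along an $E$-descending sequence descend. There is no least ordinal of $\mathcal A$ outside $O$, because an ordinal whose predecessors all lie in $O$ lies in $O$ itself. Let $\mathcal M$ be the substructure of $\mathcal A$ consisting of the elements whose rank is in $O$.

The structure $\mathcal M$ is transitive in $\mathcal A$, so $\Delta_0$ formulas are absolute between the two. They have the same numbers and reals, so $\mathcal M\models\chi$. Extensionality, infinity, pairing, union, the given instances of $\Delta_0$-separation, and $\Cnt$ pass to $\mathcal M$. This is because the ranks of the required sets exceed $\omega^{\mathcal A}$ and the ranks of the given sets by at most a finite amount. By $\Betw$, the predecessors of each element of $O$ have an order type. So every nonempty definable subclass of $\mathcal M$ has an element of least rank, by $\in$-induction in $\mathcal N$. This gives $\in$-induction in $\mathcal M$ for all formulas.

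For a given instance of $\Delta_0$-collection, suppose that $\mathcal M\models\forall x\in a\,\exists y\,\delta(x,y)$. Every ordinal $o$ of $\mathcal A$ outside $O$ then satisfies
\begin{equation}\label{bound}
\mathcal A\models\forall x\in a\,\exists y\,\big(\mathrm{rank}(y)<o\wedge\delta(x,y)\big).
\end{equation}
By induction in $\mathcal A$ there is a least $o$ with \eqref{bound}, and it must lie in $O$. Collection and separation in $\mathcal A$ give a set $b$, all of whose elements have rank below $o$, such that $\forall x\in a\,\exists y\in b\;\delta(x,y)$. This $b$ belongs to $\mathcal M$.

Finally, take an ordinal $o$ of $\mathcal A$ outside $O$. By $\Cnt$, in $\mathcal A$ it is the order type of a well-ordering $H$. Then $H$ is a well-ordering in $\mathcal M$ as well. It has no order type there, since order types are unique in $\mathcal A$. So $\mathcal M\models\neg\Betw$.
\end{proof}

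We can now prove the main result.

\begin{corollary}\label{main}
In each of the following lists, all theories prove the same $\Ltwo$-sentences.
\begin{itemize}
\item[(i)] $\KP+\FP$, \ $\KP+\FP+\BPI$, \ $\KP+\ATR$.
\item[(ii)] $\KP+\LFP$, \ $\KP+\SBS$, \ $\KP+\CA1$.
\item[(iii)] $\KP+\MI$, \ $\KP+\Bet+\FP$, \ $\KP+\Sep$, \ $\CA2+\BI$.
\end{itemize}
\end{corollary}
\begin{proof}
Let $S$ be $\ATR$ or $\CA1$. Then $S$ consists of $\Ltwo$-sentences and proves $\AC$. By Proposition \ref{cons} and the deduction theorem, $\KPS+S$ and $\KP+S$ prove the same $\Ltwo$-sentences. By Lemma \ref{easy} and Proposition \ref{upper}, the theories in (i) lie between these two for $S=\ATR$, and those in (ii) do so for $S=\CA1$.

For (iii) we use the known fact that $\KP+\Sep$ and $\CA2+\BI$ prove the same $\Ltwo$-sentences (see \cite{rat95} and \cite[\S VII.3]{sim09}). By Lemmas \ref{easy} and \ref{cut}(iii), the first two theories are contained in $\KP+\Sep$ and prove $\Betw$ and $\FP$. By Lemma \ref{beta} and Proposition \ref{lower}, they therefore contain $\CA2+\BI$.
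\end{proof}

The theories in (i) and (ii) can be described without mentioning set theory. Let $\mathrm{BH}$ be the Bachmann--Howard ordinal, and let $\TIBH$ be transfinite induction for all $\Ltwo$-formulas along each proper initial segment of its usual notation system. J\"ager and Rathjen \cite{jr22} showed that, for $S$ either $\ATR$ or $\CA1$, the $\Ltwo$-theorems of $\KP+S$ are exactly those of $S+\TIBH$.\footnote{Their systems formulate the second order axioms more liberally, and so contain ours. As $\KP$ proves $\TIBH$, the result applies to both formulations.} Recall also that $\KP$ and $\BI$ have the proof-theoretic ordinal $\mathrm{BH}$, that $\BI$ contains $\ATR+\TIBH$, and that $\CA1$ proves the consistency of $\BI$ (see \cite{bfps81}, \cite{jr22} and \cite[\S VII.2]{sim09}). Corollary \ref{main} thus gives the following.

\begin{corollary}\label{ord}
The $\Ltwo$-theorems of $\KP+\FP$ are those of $\ATR+\TIBH$, and the $\Ltwo$-theorems of $\KP+\LFP$ and of $\KP+\SBS$ are those of $\CA1+\TIBH$. The theories $\KP+\FP$, $\KP+\BPI$ and $\KP+\FP+\BPI$ all have the proof-theoretic ordinal $\mathrm{BH}$.
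\end{corollary}

We end this section by showing that Corollary \ref{class} misses no implication between the principles.

\begin{proposition}\label{strict}
Over $\KP+\Cnt$ we have
\[
\Sep\;\Leftrightarrow\;\MI\;\Rightarrow\;\SBS\;\Leftrightarrow\;\LFP\;\Rightarrow\;\FP\;\Rightarrow\;\BPI,
\]
and none of the three one-way implications can be reversed.
\end{proposition}
\begin{proof}
The implications hold by Corollary \ref{class}. The theory $\KPS+\CA1$ is consistent by Proposition \ref{cons}. It proves $\SBS$ and refutes $\MI$. The theory $\KPS+\ATR$ proves $\FP$. Its $\Ltwo$-theorems are provable in $\BI$, so it does not prove $\CA1$, and hence it does not prove $\LFP$.

For the last separation, let $M(p)=L_{\omega_1^p}[p]$ be the least transitive model of $\KP$ containing the real $p$. It satisfies $\Cnt$, its reals are those hyperarithmetical in $p$, and for each $\Sigma_1$ formula $\varphi$ the relation $M(p)\models\varphi(p)$ is $\Pi^1_1$ \cite{bar75}. We also use the basis theorem of Thomason and Hinman: every nonmeagre $\Pi^1_1(p)$ set of reals has a member hyperarithmetical in $p$ \cite[\S4F]{mos09}.

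Let $q\in M(p)$ be a real, and let $\varphi(q)$ be a $\Sigma_1$ statement that is false in $M(p)$. The set of $c$ with $M(p\oplus c)\models\varphi(q)$ is $\Pi^1_1(p\oplus q)$. It has no member in $M(p)$, so it is meagre. Choose $c$ outside $M(p)$ and outside these countably many meagre sets. Since all parameters from $M(p)$ can be replaced by reals, $M(p)$ is a proper $\Sigma_1$-elementary substructure of $M(p\oplus c)$.

Repeating this step, we obtain a strictly increasing $\Sigma_1$-elementary chain $M_0,M_1,\dots$ with $M_0=M(\varnothing)$. Let $M$ be its union. The hypothesis of an instance of $\Delta_0$-collection passes down from $M$ to any $M_n$ that contains the parameters, so $M\models\KP+\Cnt$. Suppose that in $M$ the operator $G$ injects the universe into $a$, and let $M_n$ contain $a$ and the parameters of $G$. Every value of $G$ lies in $M_n$, and by $\Sigma_1$-elementarity it has a preimage there. Hence $M=M_n$, which is absurd. So $M\models\BPI$.

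On the other hand, $\ATR$ is axiomatized by $\Pi^1_2$ sentences, and these pass down from $M$ to $M_0$. The hyperarithmetical reals do not form a model of $\ATR$ \cite[\S V.2]{sim09}. So $\ATR$ fails in $M$, and by Lemma \ref{easy} so does $\FP$.
\end{proof}

\section{Conclusion}

We have determined the proof-theoretic strength over $\KP$ of the five principles that J\"ager and Steila proved equivalent under $V=L$. Fixed points and least fixed points of monotone $\Sigma_1$ operators add exactly as much second order arithmetic as they do for positive arithmetical operators, namely $\ATR$ and $\CA1$. The much greater strength found in $L$ depends on the additional hypothesis. Adding either $V=L$ or $\Bet$ to $\KP+\FP$ takes us from the ordinal of $\KP$ to that of $\CA2+\BI$.

The proofs also locate the source of this difference. The fixed point axioms apply only to operators that are defined on every set. When all sets are countable and some well-ordering is longer than the ordinals, totality is so restrictive that every such operator is $\Delta^1_1$ on the reals. Under $\Bet$, a total operator can compare arbitrary well-orderings, and that suffices to exploit any failure of $\Pi^1_2$-comprehension.

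Some finer questions remain. Proposition \ref{strict} settles all implications between the principles when every set is countable, and its separations hold a fortiori over $\KP$. We do not know whether $\KP$ alone proves that $\MI$ implies $\Sep$, that $\LFP$ implies $\SBS$, or that $\FP$ implies $\BPI$. By Corollary \ref{main}, none of these implications can be refuted by comparing consequences in second order arithmetic. We have also found the ordinal of $\KP+\BPI$, but not an axiomatization of its $\Ltwo$-theorems.

\end{document}
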